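\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}

\title{Fano models of rational surfaces and of algebraic fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

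\begin{abstract}
Let $X$ be a geometrically rational surface over a field of characteristic zero. We prove that $X\times\bP^N$ is birational to a klt Fano variety for some $N$. We also show that every fibration over $\bP^1_{\mathbb C}$ in quartic del Pezzo surfaces, or in cubic hypersurfaces of dimension at least three, is birational to a klt Fano variety.
\end{abstract}

\section{Introduction}

Varieties of Fano type are rationally connected \cite{Zh}, and one would like to know how many rationally connected varieties they account for birationally. By the minimal model program, a rationally connected variety is birational to a tower of fibre spaces with Fano fibres. The problem is therefore to understand how the positivity of anticanonical divisors passes between the total space and the base of a fibre space $f:X\rightarrow S$.

One direction is well understood. If $X$ is of Fano type, then so is $S$, by the canonical bundle formula \cite{PS,FG12}. In the other direction, the degenerate fibres and the variation of the fibres make $K_X$ more positive, and $X$ may have no birational model of Fano type even when $S$ and the general fibre are Fano. Over a field that is not algebraically closed, this already happens for conic bundle surfaces.

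Our main result is that, for surfaces, the obstruction disappears after taking the product with a projective space. Throughout, a \emph{Fano variety} is a projective variety with klt singularities and ample anticanonical divisor.

\begin{theorem}[cf. Theorem \ref{surface}]\label{introsurface}
Let $X$ be a geometrically rational surface over a field $k_0$ of characteristic zero. Then for some $N\geq 0$, the variety $X\times\bP^N$ is birational over $k_0$ to a Fano variety.
\end{theorem}

The factor $\bP^N$ cannot be left out.

\begin{example}
In \cite{Kol17}, Koll\'ar constructs conic bundle surfaces over number fields such that no normal projective birational model has an effective multiple of its anticanonical divisor. These surfaces are not birational to Fano varieties.
\end{example}

We deduce Theorem \ref{introsurface} from an equivariant form of the following converse to the descent of Fano type. It puts no condition on the number or the shape of the degenerate fibres.

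\begin{theorem}[cf. Theorem \ref{ascent}]\label{introascent}
Let $f:X\rightarrow S$ be an algebraic fibre space over an algebraically closed field $k$ of characteristic zero, with $S$ of Fano type. Suppose that the generic fibre $F$ is smooth of dimension $n$ and of Fano type. Suppose also that $F$ has a reduced simple normal crossing anticanonical divisor, $n$ of whose components pass through a $k(S)$-rational point. Then $X$ is birational to a Fano variety.
\end{theorem}

These results concern the following question. Part (1) is due to Cascini and Gongyo \cite[Question 5.2]{CG}. Part (2) is its stable form; we do not know whether it has been stated before.

\begin{question}\label{question}
Let $X$ be a rationally connected variety over a field of characteristic zero.
\begin{enumerate}
\item Is $X$ birational to a variety of Fano type?
\item Is $X\times\bP^N$ birational to a variety of Fano type for some $N$?
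\end{enumerate}
\end{question}

The closest earlier results are as follows.
\begin{itemize}
\item Krylov \cite{Kry} showed that the answer to (1) is negative over $\mathbb C$ in every dimension at least three, using Fano fibrations over $\bP^1$.

\item Besides the surfaces above, Koll\'ar \cite{Kol17} showed that a general conic bundle over $\bP^2$ with branch curve of degree at least $19$ is a counterexample to (1). See \cite{Pro} for a survey.

\item Colliot-Th\'el\`ene and Sansuc \cite{CS} described the universal torsors of a conic bundle over $\bP^1_{k_0}$ in terms of singular intersections of quadrics. These varieties dominate the surface, but they are torsors under a torus, so they need not be stably birational to it.
\end{itemize}

Theorem \ref{introsurface} answers (2) in dimension two. We do not settle (2) in higher dimensions. There, Theorem \ref{introascent} gives a positive answer to (1) for two classical kinds of fibrations.

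\begin{theorem}[cf. Theorems \ref{quartic} and \ref{cubic}]
Let $X\rightarrow\bP^1$ be an algebraic fibre space over $k$. Suppose that the generic fibre is a smooth del Pezzo surface of degree four, or a smooth cubic hypersurface of dimension at least three. Then $X$ is birational to a Fano variety.
\end{theorem}

Replacing the Galois group by a finite group, we also obtain a statement about Cremona groups.

\begin{theorem}[cf. Corollary \ref{tower} and Theorem \ref{surface}]
Let $\Gamma$ be a finite group of $k$-automorphisms of $k(x_1,\dots,x_n)$. Suppose that $n=2$, or that $\Gamma$ preserves each of the subfields $k(x_1,\dots,x_i)$. Then for some $N$, the variety $\bP^n\times\bP^N$, with the trivial action on the second factor, is equivariantly birational to a Fano variety on which $\Gamma$ acts biregularly.
\end{theorem}

In Theorem \ref{introascent}, the point has to be rational.

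\begin{example}\label{needed}
Let $X\rightarrow\bP^2$ be one of Koll\'ar's conic bundles. Its generic fibre is a conic, and a general line cuts out a smooth anticanonical divisor on it. This divisor is a closed point of degree two. All the other hypotheses of Theorem \ref{introascent} hold, but $X$ is not birational to a Fano variety.
\end{example}

The paper is organized in four further sections. Section 2 collects the results from the minimal model program that we use, and sets up group actions and weights. In Section 3 we show that the rational point provides a good component of multiplicity one over every divisor of the base, and we deduce Theorem \ref{ascent}. Section 4 contains the applications, and Section 5 some open questions.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic zero. An \emph{algebraic fibre space} is a surjective projective morphism of normal varieties with connected fibres. For a $\bQ$-divisor $D$ we write $D=D^+-D^-$, where $D^+$ and $D^-$ are effective and have no common component. If $K_Y+D$ is $\bQ$-Cartier and $E$ is a prime divisor over $Y$, then $a(E;Y,D)$ denotes the \emph{log} discrepancy. Our reference for singularities of pairs is \cite{Kol13}.

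\subsection{Varieties of Fano type and the minimal model program.}

A normal projective variety $Y$ is \emph{of Fano type} if there is a $\bQ$-divisor $\Delta\geq0$ such that $(Y,\Delta)$ is klt and $-(K_Y+\Delta)$ is ample. It is equivalent to ask for such a pair with $-(K_Y+\Delta)$ nef and big. We use the same definition over fields that are not algebraically closed.

\begin{theorem}[{\cite[Corollary 1.4.3]{BCHM}}]\label{extract}
Let $(Y,\Delta)$ be a projective klt pair. Let $\cE$ be a finite set of exceptional divisors over $Y$ with $a(E;Y,\Delta)\leq1$ for all $E\in\cE$. Then there is a projective birational morphism $Y'\rightarrow Y$, with $Y'$ $\bQ$-factorial, whose exceptional divisors are exactly the members of $\cE$.
\end{theorem}

\begin{theorem}[{\cite{BCHM}, \cite[Theorem 1.1]{CG}}]\label{model}
Let $Y$ be $\bQ$-factorial and of Fano type. Then the ring $R=\bigoplus_{m\geq0}H^0(Y,-mK_Y)$ is finitely generated, $\Proj R$ is a Fano variety, and the natural map $Y\dashrightarrow\Proj R$ is birational.
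\end{theorem}

In particular, every variety of Fano type is birational to a Fano variety.

Let $f:Y\rightarrow S$ be an algebraic fibre space. A divisor $M\geq0$ on $Y$ is \emph{very exceptional} over $S$ if no component of $M$ dominates $S$, and every prime divisor of $S$ is the image of a prime divisor of $Y$ that is not a component of $M$.

\begin{theorem}[{\cite[Theorem 1.8]{Bir}}]\label{mmp}
Let $(Y,\Theta)$ be a $\bQ$-factorial dlt pair with $K_Y+\Theta\sim_{\bQ}M$ over $S$, where $M\geq0$ is very exceptional over $S$. Then a $(K_Y+\Theta)$-minimal model program over $S$ with scaling of an ample divisor terminates, and it contracts every component of $M$.
\end{theorem}

The output is again $\bQ$-factorial and dlt. Each step takes place inside the support of the transform of $M$, so the generic fibre does not change.

\begin{lemma}[{\cite[Theorem 4.16]{Kol13}}]\label{strata}
Let $(Y,\Theta)$ be dlt, and let $D_1,\dots,D_r$ be distinct components of $\lfloor\Theta\rfloor$. Then each irreducible component of $D_1\cap\dots\cap D_r$ has codimension $r$. At its generic point, $Y$ is smooth and $\Theta=D_1+\dots+D_r$ has simple normal crossings.
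\end{lemma}

\subsection{Group actions.}

Following Manin and Iskovskikh, we treat two situations together. A \emph{$\Gamma$-variety} is a $k$-variety $X$ with an action of a group $\Gamma$ on $k(X)$ of one of the following kinds.
\begin{itemize}
\item The \emph{geometric case}: $\Gamma$ is finite and acts by $k$-automorphisms.
\item The \emph{arithmetic case}: $k$ is the algebraic closure of a field $k_0$, we have $k(X)=k_0(X_0)\otimes_{k_0}k$ for a geometrically integral $k_0$-variety $X_0$, and $\Gamma=\Gal(k/k_0)$ acts on the second factor.
\end{itemize}
The action is \emph{biregular} if it is induced by automorphisms of the scheme $X$. In both cases, a subgroup of finite index acts biregularly on any given model, and every prime divisor over $X$ has a finite orbit.

\begin{definition}
A $\Gamma$-variety $X$ \emph{has a Fano model} if it is equivariantly birational to a Fano variety on which $\Gamma$ acts biregularly. In the arithmetic case we require this Fano variety to be the base change of a $k_0$-variety birational to $X_0$. We call $X$ \emph{stably Fano} if $X\times\bP^N$ has a Fano model for some $N$, where $\Gamma$ fixes the coordinates of $\bP^N$.
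\end{definition}

For a normal projective $\Gamma$-variety $Y$, let $\cE(Y)$ be the set of those translates $gE$, with $g\in\Gamma$ and $E$ a prime divisor of $Y$, that are exceptional over $Y$. This set is finite, because a birational map contracts finitely many divisors and a subgroup of finite index acts biregularly. The next lemma is the usual regularization by a section ring.

\begin{lemma}\label{regular}
Let $Y$ be a normal projective $\Gamma$-variety. Let $(Y,\Xi)$ be a klt pair with $-(K_Y+\Xi)$ ample, where $\Xi$ need not be invariant. If $a(E;Y,\Xi)\leq1$ for all $E\in\cE(Y)$, then $Y$ has a Fano model.
\end{lemma}

\begin{proof}
Let $Y'\rightarrow Y$ extract $\cE(Y)$, as in Theorem \ref{extract}. The crepant pullback $\Xi'$ of $\Xi$ is effective, $(Y',\Xi')$ is klt, and $-(K_{Y'}+\Xi')$ is nef and big. So $Y'$ is of Fano type.

The prime divisors of $Y'$ form a $\Gamma$-stable set of valuations of $k(Y)$. The space $H^0(Y',-mK_{Y'})$ consists of the rational $m$-anticanonical forms that have no pole along any of them, so it is $\Gamma$-stable. Hence $\Gamma$ acts on the anticanonical ring $R$ of $Y'$, and Theorem \ref{model} shows that $\Proj R$ is the required model. In the arithmetic case, Galois descent for subspaces gives $R=R^\Gamma\otimes_{k_0}k$, and $\Proj R^\Gamma$ is birational to $X_0$.
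\end{proof}

\subsection{Rational corners and weights.}\label{weights}

Let $S$ be a variety with function field $K$. Let $F$ be a smooth projective geometrically integral $K$-variety of dimension $n\geq1$, and let $B$ be a reduced simple normal crossing divisor on $F$ with $K_F+B\sim0$. In particular, the irreducible components of $B$ over $K$ are smooth.

\begin{definition}
A \emph{rational corner} of $(F,B)$ is a point $x\in F(K)$ that lies on $n$ components of $B$.
\end{definition}

Let $x$ be a rational corner, lying on $B_1,\dots,B_n$. Let $\omega$ be a rational $n$-form on $F$ with $\dv\omega=-B$; it is unique up to a factor in $K^*$. If $z_i$ is a local equation of $B_i$ at $x$, then
\[
\omega=u\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
\]
with $u$ a unit at $x$. The residue $u(x)\in K^*$ does not depend on the choice of the $z_i$. We normalize $\omega$ so that $u(x)=1$.

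Now regard $K(F)$ as a function field over $k$, and let $E$ be a prime divisor on one of its normal models. We call $E$ \emph{horizontal} if $\ord_E$ is trivial on $K$, and \emph{vertical} otherwise. If $E$ is vertical, then $\ord_E|_K=e(E)\ord_P$ for a positive integer $e(E)$ and a prime divisor $P$ over $S$. We then say that $E$ \emph{lies above} $P$.

A nonzero rational top form $\eta$ on $S$ gives a rational top form $\omega\wedge\eta$ of $K(F)$ over $k$. For $E$ above $P$, we define the \emph{weight}
\[
w(E):=1+\ord_E(\omega\wedge\eta)-e(E)\,(1+\ord_P\eta).
\]
It does not depend on $\eta$. If $\omega$ is replaced by $h\omega$ with $h\in K^*$, then $w(E)$ changes by $e(E)\ord_Ph$. Up to normalization, this is the weight function of Musta\c{t}\u{a} and Nicaise \cite{MN}.

\section{Ascent of the Fano type property}

We keep the notation of Subsection \ref{weights}. The following proposition says that a rational corner prevents the degenerate fibres from contributing to the canonical bundle formula. Its proof uses two known ideas. The divisors of minimal weight can be read off from a minimal dlt model, as in \cite{NX}. An lc-trivial fibration can be studied by restricting it to a minimal lc centre, as in \cite{FG14} and \cite[Chapter 4]{Kol13}.

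\begin{proposition}\label{weight}
Let $P$ be a prime divisor over $S$. Then $w(E)\geq0$ for every $E$ above $P$. Moreover, some $E$ above $P$ has $w(E)=0$ and $e(E)=1$.
\end{proposition}

\begin{proof}
Choose a smooth affine variety $U$ birational to $S$ on which $P$ is a smooth divisor, with $P=\dv t$ and $\dv\eta=-P$ for some function $t$ and some top form $\eta$. Put $\sigma=\omega\wedge\eta$. Then $w(E)=1+\ord_E\sigma$ for all $E$ above $P$.

By resolution of singularities, there is an algebraic fibre space $f:Y\rightarrow U$ with generic fibre $F$ such that $Y$ is smooth and $\Theta:=\overline B+(f^*P)_{\rm red}$ has simple normal crossings. Here $\overline B$ is the closure of $B$. Write $f^*P=\sum e_iE_i$. After shrinking $U$ around the generic point of $P$, we may assume that every $E_i$ dominates $P$ and that $\dv\sigma$ has no other vertical component. Then
\[
\dv\sigma+\Theta=\sum w(E_i)E_i .
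\]
Let $c=\min_i w(E_i)/e_i$ and $M=\sum(w(E_i)-ce_i)E_i$. The divisor $M$ is effective and very exceptional over $U$, and $K_Y+\Theta\sim_{\bQ}M$. Theorem \ref{mmp} gives a dlt pair $(Y',\Theta')$ and an algebraic fibre space $f':Y'\rightarrow U$ with generic fibre $F$ such that
\begin{equation}\label{trivial}
\dv\sigma+\Theta'=c\,f'^*P .
\end{equation}
We still have $\Theta'=\overline B+(f'^*P)_{\rm red}$, with the closure now taken in $Y'$. By (\ref{trivial}), every $E$ above $P$ satisfies
\begin{equation}\label{lower}
w(E)-c\,e(E)=a(E;Y',\Theta')\geq0 .
\end{equation}

Let $Z\subset Y'$ be the closure of the corner $x$. Since $x$ is $K$-rational, $Z\rightarrow U$ is proper and birational. So it is an isomorphism over the generic point of $P$. Let $y\in Z$ be the point above this generic point, and let $E_0$ be a component of $f'^*P$ through $y$.

The point $y$ has codimension $n+1$ in $Y'$, and it lies on the $n+1$ components $\overline B_1,\dots,\overline B_n,E_0$ of $\lfloor\Theta'\rfloor$. By Lemma \ref{strata}, $Y'$ is smooth at $y$, these are the only components of $\Theta'$ through $y$, and their local equations $z_1,\dots,z_n,s$ form a regular system of parameters. Thus $t$ is a unit times $s^{e(E_0)}$. Both $s$ and $t$ restrict to uniformizers of
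\[
\cO_{Y',y}/(z_1,\dots,z_n)=\cO_{Z,y}=\cO_{U,P}.
\]
Hence $e(E_0)=1$. Equality holds in (\ref{lower}) for $E_0$, so $c=w(E_0)$ is an integer.

It remains to show that $c=0$. The functions $z_1,\dots,z_n,t$ form a regular system of parameters at $y$, and the residue field of $y$ is $k(P)$. Therefore $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\wedge\eta$ generates $\cO_{Y'}(K_{Y'}+\Theta')$ at $y$. By (\ref{trivial}),
\[
\omega=t^c\,v\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}
\]
for a unit $v\in\cO_{Y',y}$. Taking the residue at $x$ gives $t^c\cdot v|_Z=1$. Since $v|_Z$ is a unit of $\cO_{U,P}$, we get $c=0$.
\end{proof}

\begin{theorem}\label{ascent}
Let $S$ be a variety of Fano type with a biregular action of $\Gamma$, and let $K=k(S)$. Let $F$ be a smooth projective geometrically integral $K$-variety of Fano type, and let $B$ be a reduced simple normal crossing divisor with $K_F+B\sim0$. Suppose that:
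\begin{enumerate}
\item the action on $K$ extends to an action on the scheme $F$ that preserves $B$ and makes $K(F)$ the function field of a $\Gamma$-variety $X$;
\item $(F,B)$ has a rational corner, not necessarily fixed by $\Gamma$.
\end{enumerate}
Then $X$ has a Fano model.
\end{theorem}

\begin{proof}
If $S$ is a point, this is Lemma \ref{regular} with $\cE(F)=\emptyset$. So assume that $\dim S>0$. Choose $\Delta\geq0$ such that $(S,\Delta)$ is klt and $-(K_S+\Delta)$ is ample. After replacing $\Delta$ by the average of its finite orbit, we may assume that it is $\Gamma$-invariant.

Fix a nonzero rational top form $\eta$ on $S$. For any algebraic fibre space $f:Y\rightarrow S$ with generic fibre $F$, put
\[
B_Y:=-\dv(\omega\wedge\eta)+f^*(\dv\eta+\Delta).
\]
Then $K_Y+B_Y\sim_{\bQ}f^*(K_S+\Delta)$, and $B_Y$ restricts to $B$ on $F$. The log discrepancy $a(E):=a(E;Y,B_Y)$ does not depend on $Y$. By the definition of the weight and Proposition \ref{weight},
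\begin{equation}\label{disc}
\begin{aligned}
a(E)&=a(E;F,B)\geq0 &&\text{if $E$ is horizontal,}\\
a(E)&=w(E)+e(E)\,a(P;S,\Delta)>0 &&\text{if $E$ lies above $P$.}
\end{aligned}
\end{equation}

\emph{Step 1. There is a $\bQ$-factorial model $Y\rightarrow S$ with generic fibre $F$ and $B_Y\geq0$.}

Start with any smooth model $Y_0\rightarrow S$ with generic fibre $F$. Call a prime divisor $P$ of $S$ \emph{good} if some prime divisor $E$ of $Y_0$ above $P$ has $w(E)=0$ and $e(E)=1$. All but finitely many $P$ are good. Indeed, for almost all $P$ and every prime divisor $E$ of $Y_0$ above $P$, we have $e(E)=a(E)=a(P;S,\Delta)=1$.

For each remaining $P$, Proposition \ref{weight} supplies such a divisor over $Y_0$. We extract these finitely many vertical divisors and resolve, without changing the generic fibre. We may thus assume that every $P$ is good and that $B_{Y_0}$ has simple normal crossing support.

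By (\ref{disc}), the pair $(Y_0,B_{Y_0}^+)$ is dlt, and the divisor $B_{Y_0}^-$ is vertical. Suppose that $E$ lies above a prime divisor $P$ of $S$, with $w(E)=0$ and $e(E)=1$. Then the coefficient of $E$ in $B_{Y_0}$ equals that of $P$ in $\Delta$, which is nonnegative. So $B_{Y_0}^-$ is very exceptional over $S$. Since $K_{Y_0}+B_{Y_0}^+\sim_{\bQ}B_{Y_0}^-$ over $S$, Theorem \ref{mmp} contracts $B_{Y_0}^-$ and gives the required model $f:Y\rightarrow S$.

\emph{Step 2. Every $E\in\cE(Y)$ is vertical and has $a(E)\leq1$.}

The group $\Gamma$ permutes the prime divisors of $F$, so the members of $\cE(Y)$ are vertical.

Let $g\in\Gamma$. Since $g$ preserves $B$, we have $g\omega=h\omega$ with $h\in K^*$. Let $w'$ be the weight defined with $g\omega$ in place of $\omega$. For $E$ above $P$,
\[
w'(gE)=w(E)\qquad\text{and}\qquad w'(E)=w(E)+e(E)\ord_Ph .
\]
By Proposition \ref{weight}, the minimum of $w/e$ over the divisors above any given $P$ is zero. By the first equality, the same holds for $w'/e$. By the second, $\ord_Ph=0$ for every $P$ over $S$. Hence $w'=w$, and so $w$ is $\Gamma$-invariant.

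Since $\Delta$ is invariant, (\ref{disc}) gives $a(gE)=a(E)$ for every vertical $E$. Finally, $a(E)\leq1$ for every prime divisor $E$ of $Y$, because $B_Y\geq0$.

\emph{Step 3. We perturb $B_Y$ to a klt boundary.}

Let $H$ be an ample divisor on $Y$. Since $F$ is of Fano type, Bertini's theorem gives a rational number $\delta>0$ and a klt pair $(F,\Theta_F)$ with $K_F+\Theta_F+\delta H|_F\sim_{\bQ}0$. Let $\Theta$ be the closure of $\Theta_F$ in $Y$. Then $K_Y+\Theta+\delta H\sim_{\bQ}W$ for a vertical $\bQ$-divisor $W$.

Choose an effective Cartier divisor $D$ on $S$ whose support contains the images of the components of $W$ and the centres on $S$ of the members of $\cE(Y)$. Put $G=f^*D-W$. After replacing $D$ by a multiple, we have $G\geq0$ and
\begin{equation}\label{big}
a(E;Y,\Theta+G)\leq1\qquad\text{for all }E\in\cE(Y).
\end{equation}
For a small rational number $\varepsilon>0$, let
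\[
\Xi:=(1-\varepsilon)B_Y+\varepsilon(\Theta+G)\geq0 .
\]
Then
\[
-(K_Y+\Xi)\sim_{\bQ}f^*\bigl(-(1-\varepsilon)(K_S+\Delta)-\varepsilon D\bigr)+\varepsilon\delta H ,
\]
which is ample when $\varepsilon$ is small. Moreover,
\begin{equation}\label{convex}
a(E;Y,\Xi)=(1-\varepsilon)\,a(E)+\varepsilon\,a(E;Y,\Theta+G).
\end{equation}
To see that $(Y,\Xi)$ is klt, it suffices to consider finitely many divisors $E$ on a fixed log resolution of $(Y,B_Y+\Theta+G)$. If $E$ is horizontal, then (\ref{convex}) is positive because $a(E)\geq0$ and $(F,\Theta_F)$ is klt. If $E$ is vertical, then $a(E)>0$, so (\ref{convex}) is positive for small $\varepsilon$.

By Step 2, (\ref{big}) and (\ref{convex}), we have $a(E;Y,\Xi)\leq1$ for all $E\in\cE(Y)$. Lemma \ref{regular} completes the proof.
\end{proof}

Theorem \ref{introascent} is the case in which $\Gamma$ is trivial.

\section{Construction of Fano models}

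\subsection{Severi--Brauer fibrations and rational surfaces.}

A conic that is split by a Galois extension need not have a pair of points over that extension which the Galois group preserves. However, it is stably birational to a Severi--Brauer variety that has an invariant simplex of hyperplanes. We use the standard facts on crossed products and Severi--Brauer varieties in \cite{GS}.

\begin{proposition}\label{SB}
Let $S$ be a stably Fano $\Gamma$-variety, and suppose that $\Gamma$ acts faithfully on $K=k(S)$. Let $C$ be a Severi--Brauer variety of dimension $r\geq1$ over $K_0:=K^\Gamma$ that is split by $K$. Then the $\Gamma$-variety $X$ with function field $K_0(C)\otimes_{K_0}K$ is stably Fano.
\end{proposition}

\begin{proof}
After adjoining invariant variables to $K$, we may assume that $S$ is a Fano variety with a biregular action. The extension $K/K_0$ is Galois with group $\Gamma$, so $C$ is split by a finite Galois subextension $L/K_0$. Let $d=[L:K_0]$. The Brauer class of $C$ is represented by a crossed product algebra $A$ of degree $d$ that contains $L$. Let $Q$ be the Severi--Brauer variety of $A$, which has dimension $d-1$.

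Since $C$ and $Q$ have the same Brauer class, each is split by the function field of the other. The two projections of $C\times Q$ then give birational maps over $K_0$:
\[
C\times\bP^{d-1}\dashleftarrow C\times Q\dashrightarrow Q\times\bP^r .
\]
Hence $X\times\bP^{d-1}$ is equivariantly birational to the $\Gamma$-variety with function field $K(F)$, where
\[
F:=Q_K\times\bP^r_K\cong\bP^{d-1}_K\times\bP^r_K .
\]

The subalgebra $L\otimes_{K_0}K\cong K^d$ of $A\otimes_{K_0}K\cong\End(K^d)$ is $\Gamma$-stable. Its $d$ primitive idempotents have rank one and are permuted by $\Gamma$. They determine $d$ coordinate hyperplanes of $Q_K$, whose union is $\Gamma$-invariant. Together with the coordinate hyperplanes of $\bP^r$, these give an invariant toric boundary $B$ on $F$. Every torus-fixed point is a rational corner of $(F,B)$, so Theorem \ref{ascent} applies.
\end{proof}

\begin{corollary}\label{tower}
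Let $X$ be a $\Gamma$-variety with $k(X)=k(x_1,\dots,x_n)$, where the $x_i$ are algebraically independent. Suppose that each subfield $K_i=k(x_1,\dots,x_i)$ is $\Gamma$-stable. Then $X$ is stably Fano.
\end{corollary}

\begin{proof}
We may assume that $\Gamma$ acts faithfully on $K_n$. Let $V$ be a nonzero faithful representation of $\Gamma$ in the geometric case, and let $V=\bA^1$ with an invariant coordinate in the arithmetic case. Let $S_i$ be a $\Gamma$-variety with function field $K_i(V)$, where $S_0=V$. The group acts faithfully on each $k(S_i)$.

The variety $S_0$ has the Fano model $\bP(V\oplus k)$. We have $k(S_i)=k(S_{i-1})(x_i)$. By Galois descent, $k(S_i)^\Gamma$ is the function field of a conic over $k(S_{i-1})^\Gamma$ that is split by $k(S_{i-1})$. By Proposition \ref{SB} and induction, $S_n$ is stably Fano.

Finally, Hilbert's Theorem 90 shows that $K_n(V)$ is obtained from $K_n$ by adjoining invariant variables. So $X$ is stably Fano.
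\end{proof}

\begin{theorem}\label{surface}
Every rational $\Gamma$-surface is stably Fano. In particular, if $X_0$ is a geometrically rational surface over a field $k_0$ of characteristic zero, then $X_0\times\bP^N$ is birational over $k_0$ to a Fano variety for some $N$.
\end{theorem}

\begin{proof}
By \cite{Isk}, a rational $\Gamma$-surface is equivariantly birational to a smooth projective surface $X$ with a biregular action such that either $X$ is a del Pezzo surface, or $X$ has an equivariant conic bundle structure over $\bP^1_k$. In the first case, $X$ is itself a Fano model. In the second case, the function field $k(x_1)$ of the base is $\Gamma$-stable, and $k(X)=k(x_1)(x_2)$ by Tsen's theorem. So Corollary \ref{tower} applies.
\end{proof}

\begin{remark}
Suppose that $X_0$ is a conic bundle over a conic, and that it acquires a section over a Galois extension of $k_0$ of degree $d$. Then the proof of Proposition \ref{SB} applies directly, with $S$ the base of the conic bundle, and one can take $N=d-1$.
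\end{remark}

The geometric case also has a consequence for threefolds without a group action.

\begin{corollary}\label{galois}
Let $X\rightarrow S$ be a conic bundle over a surface over $k$. Suppose that the generic fibre has a point over a finite Galois extension $K$ of $k(S)$, and that $K$ is the function field of a rational surface. Then $X\times\bP^N$ is birational to a Fano variety for some $N$. This holds, for example, if $X$ contains a rational surface of degree two over $S$.
\end{corollary}

\begin{proof}
Let $\Gamma=\Gal(K/k(S))$. By Theorem \ref{surface} and Proposition \ref{SB}, there are invariant variables $y_1,\dots,y_N$ such that $(k(X)\otimes_{k(S)}K)(y_1,\dots,y_N)$ is the function field of a Fano variety $V$ with a biregular action of $\Gamma$. The quotient $V/\Gamma$ is birational to $X\times\bP^N$. By the ramification formula it is of Fano type, so it is birational to a Fano variety.
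\end{proof}

\subsection{Quartic del Pezzo fibrations and cubic fibrations.}

In this subsection $\Gamma$ is trivial, and no factor $\bP^N$ is needed.

\begin{theorem}\label{quartic}
Let $X\rightarrow S$ be an algebraic fibre space with $S$ of Fano type, and let $K=k(S)$. Suppose that the generic fibre is one of the following:
\begin{enumerate}
\item a smooth cubic surface that contains a line defined over $K$;
\item a smooth del Pezzo surface of degree four that has a $K$-point.
\end{enumerate}
Then $X$ is birational to a Fano variety. If $S=\bP^1$, the $K$-point in \textup{(2)} always exists.
\end{theorem}

\begin{proof}
(1) Let $F$ be the cubic surface and $\ell\subset F$ the line. The residual conics form a base point free pencil $|-K_F-\ell|$, which has degree two on $\ell$. For a general point $x\in\ell(K)$, the conic $C$ through $x$ is defined over $K$, is smooth, and meets $\ell$ transversally. So $B=\ell+C$ is a simple normal crossing anticanonical divisor with the rational corner $x$, and Theorem \ref{ascent} applies.

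(2) The surface is unirational over $K$ by \cite[Theorems 29.4 and 30.1]{Man}. So it has a $K$-point that lies on none of its lines. The blow-up of this point is a smooth cubic surface that contains the exceptional curve as a line, and we are in case (1).

If $S=\bP^1$, then two quadratic forms in five variables have a common zero over $K$ by the Tsen--Lang theorem.
\end{proof}

\begin{theorem}\label{cubic}
Let $X\rightarrow\bP^1$ be an algebraic fibre space whose generic fibre is a smooth cubic hypersurface of dimension $n\geq3$. Then $X$ is birational to a Fano variety.
\end{theorem}

\begin{proof}
Let $K=k(\bP^1)$, and let $T\subset\bP^{n+1}_K$ be the generic fibre. It has a $K$-point by Tsen's theorem, so it is unirational by \cite{Kol02}. The Gauss map of $T$ is finite. Hence there is a point $p\in T(K)$ at which the second fundamental form is nondegenerate. This is a quadratic form in $n\geq3$ variables, so by Tsen's theorem it contains a hyperbolic plane.

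We obtain a plane $\Pi$ through $p$, defined over $K$, in which the curve $C=\Pi\cap T$ has an affine equation $z_1z_2+\gamma(z_1,z_2)=0$, with $\gamma$ a cubic form. There are three possibilities, according to whether none, one or both of the $z_i$ divide $\gamma$: the curve $C$ is an irreducible nodal cubic, a smooth conic with a transversal line, or a triangle. In each case its components are defined over $K$.

Projection from $\Pi$ gives a rational map $X\dashrightarrow S:=\bP^1\times\bP^{n-2}$. Its generic fibre is birational to the cubic surface $\Sigma$ over $k(S)$ that is cut out on $T$ by the generic $3$-plane containing $\Pi$. By Bertini's theorem, $\Sigma$ is smooth away from $C$. At a point $q\in C$, it is singular only if the $3$-plane lies in the tangent hyperplane of $T$ at $q$. This forces $q$ to be one of the finitely many singular points of $C$, and the generic $3$-plane lies in none of the corresponding hyperplanes. So $\Sigma$ is smooth.

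Let $F$ be the blow-up of $\Sigma$ at $p$. Then $-K_F$ is base point free and $K_F^2=2$, so $F$ is of Fano type. The reduced total transform $B$ of $C$ is a simple normal crossing anticanonical divisor. The tangent direction $z_1=0$ at $p$ is a rational corner of $(F,B)$, and Theorem \ref{ascent} applies.
\end{proof}

\section{Further remarks and questions}

\subsection{Threefolds.}

Let $X$ be a conic bundle over $\bP^2$. A pencil of lines exhibits $X$ birationally as a geometrically rational surface over $k(t)$. So Theorem \ref{surface} shows that $X\times\bP^N$ is birational to a fibre space over $\bP^1$ with Fano generic fibre. However, the corners used in the proof are in general defined only over a cover of $\bP^1$ of large genus, and Example \ref{needed} shows that corners which are not rational do not suffice. Apart from the cases covered by Corollary \ref{galois} and Theorem \ref{quartic}, our method leaves the following question open.

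\begin{question}
Let $X$ be a general conic bundle over $\bP^2_{\mathbb C}$ with a branch curve of large degree. Is $X\times\bP^N$ birational to a Fano variety for some $N$?
\end{question}

\subsection{Singularities of the Fano models.}

The number $\varepsilon$ in the proof of Theorem \ref{ascent} depends on the degenerate fibres. The proof therefore gives no uniform bound on the singularities of the Fano model.

\begin{question}
Can the Fano variety in Theorem \ref{introsurface} be chosen to have canonical singularities, or to be smooth, if $N$ is large enough?
\end{question}

\begin{thebibliography}{BCHM}

\bibitem[Bir]{Bir} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012), 325--368.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

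\bibitem[CG]{CG} P. Cascini and Y. Gongyo, \emph{On the anti-canonical ring and varieties of Fano type}, Saitama Math. J. 30 (2013), 27--38.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987), 375--492.

\bibitem[FG12]{FG12} O. Fujino and Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012), 255--264.

\bibitem[FG14]{FG14} O. Fujino and Y. Gongyo, \emph{On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier 64 (2014), 1721--1735.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Isk]{Isk} V. A. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 19--43.

\bibitem[Kol02]{Kol02} J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1 (2002), 467--476.

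\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol17]{Kol17} J. Koll\'ar, \emph{Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).

\bibitem[Kry]{Kry} I. Krylov, \emph{Rationally connected non-Fano type varieties}, Eur. J. Math. 4 (2018); arXiv:1406.3752.

\bibitem[Man]{Man} Yu. I. Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem[MN]{MN} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015), 365--404.

\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016), 1645--1667.

\bibitem[Pro]{Pro} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys 73 (2018); arXiv:1712.05564.

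\bibitem[PS]{PS} Yu. Prokhorov and V. V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009), 151--199.

\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

\end{thebibliography}

\end{document}
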